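\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\CA}{\mathscr{A}}
\newcommand{\CB}{\mathscr{B}}
\newcommand{\CY}{\mathscr{Y}}
\newcommand{\Tp}{\mathscr{T}}
\newcommand{\DA}{\mathsf{D}_{\CA}}
\newcommand{\EA}{\mathsf{E}_{\CA}}
\newcommand{\DB}{\mathsf{D}_{\CB}}
\newcommand{\EB}{\mathsf{E}_{\CB}}
\newcommand{\PG}{\mathsf{P}_{\Gamma}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\IScP}{\mathbb{IS}_{\mathrm{c}}\mathbb{P}^{+}}
\newcommand{\NT}{{\underset{\sim}{\mathbf{N}}}}
\newcommand{\MT}{{\underset{\sim}{\mathbf{M}}}}

\begin{document}

\title[Natural dualities for duplicated algebras]{Natural dualities for duplicated algebras: a direct proof of the transfer theorem}
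\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns natural dualities for classes of algebras which, like many varieties of bilattice-based algebras, arise by duplicating a base class. Cabrer and Priestley proved that squaring a dualising alter ego for the base class gives one for the duplicate, and that full and strong dualities are preserved. Their proof rests on a categorical equivalence between the two classes. We give a short self-contained proof which needs neither this equivalence nor an isomorphism between dual spaces. It treats finite and compact generating algebras together. Finally we show that the same argument gives the two-sorted transfer theorem used for pre-bilattices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bilattices carry two lattice orders, one measuring truth and the other knowledge, and serve as algebras of truth values for reasoning from partial or conflicting information \cite{Gin}. Many of them consist of pairs of elements of a simpler algebra. Cabrer and Priestley \cite{prod} captured this pattern by their notion of \emph{duplication}. Their Product Representation Theorem states that a variety is categorically equivalent to each of its duplicates.

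Dualities for distributive bilattices based on Priestley spaces appear in \cite{MPSV,JR}, and natural dualities in \cite{CPOne}. The Duality Transfer Theorem \cite[Theorem~3.1]{CP} puts the latter in a general setting: a natural duality for a base class gives one for any duplicate, by squaring the alter ego. Our purpose is to give a simpler proof of this theorem, which appears below as Theorem~\ref{thm:transfer}.

We compare our argument with that of \cite{CP}, the only earlier proof known to us. There the Product Representation Theorem is used to describe both the algebras in the duplicate and the homomorphisms between them. This gives a bijection between dual spaces. To transfer fullness, the bijection is shown to be an isomorphism with respect to relations, operations and topology. The proof is written for a finite generator, and the infinite case is left as a routine check.

Two observations remove most of this work. The first is to represent an algebra as an algebra of functions on its own dual space. Every homomorphism into the generator is then a coordinate projection, so there is no need to classify homomorphisms. The second is that, once a duality is known, its being full or strong depends only on which morphisms of the dual category induce bijections or surjections on hom-sets into the alter ego. Squaring the alter ego squares these maps, and so changes neither property.

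Several ingredients come from earlier work. Lemma~\ref{lem:sub} is the subalgebra step in the proof of the Product Representation Theorem \cite[Section~3]{prod}. It is the only part of that proof we need, and we prove it in full. From \cite{CP} we retain the verification that the square is an alter ego with the same dual category, the idea of applying the base duality one component at a time through maps $y\times y$, and the remark that injectivity passes to the square. Our treatment of fullness uses a standard categorical argument, which shows that a functor is an equivalence if it reflects isomorphisms and has a fully faithful adjoint (see, for example, \cite[Tag~03UZ]{Ker}).

Section~\ref{sec:dup} recalls duplication and Section~\ref{sec:dual} proves the theorem. Section~\ref{sec:pre}, on which the main proof does not depend, applies the method in the negation-free setting.

\section{Duplication recalled}\label{sec:dup}

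Algebras are non-empty. The \emph{prevariety} $\ISP(\N)$ generated by an algebra $\N$ consists of the isomorphic copies of subalgebras of powers of $\N$, including the one-element power $\N^{\varnothing}$. Its morphisms are the homomorphisms.

Fix an algebraic language $\Sigma$. Let $\Gamma$ be a set of pairs $(t_1,t_2)$ of $\Sigma$-terms, where the two terms in a pair have the same even arity $2n$, and regard such a pair as an $n$-ary operation symbol $[t_1,t_2]$. Each $\Sigma$-algebra $\B$ determines a $\Gamma$-algebra $\PG(\B)$ on $B\times B$, with operations
\[
[t_1,t_2]\bigl((a_1,b_1),\dots,(a_n,b_n)\bigr)
=\bigl(t_1(a_1,b_1,\dots,a_n,b_n),\,t_2(a_1,b_1,\dots,a_n,b_n)\bigr).
\]
Homomorphisms preserve terms, so a homomorphism $h\colon\B\to\C$ gives a homomorphism $h\times h\colon\PG(\B)\to\PG(\C)$. In particular $\PG$ takes subalgebras to subalgebras. We always identify a map into $N\times N$ with its pair of components. Since terms are evaluated pointwise, this gives $\PG(\N)^S=\PG(\N^S)$ for every set $S$.

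Following \cite[Section~3]{prod}, we say that $\Gamma$ \emph{duplicates} $\N$ if the conditions below hold in $\PG(\N)$, for all values of the variables in $N$.
\begin{itemize}
\item[(L)] For each $n$-ary $f\in\Sigma$ and each $i\in\{1,2\}$, some $n$-ary $\Gamma$-term $t$ is such that the $i$th component of $t((a_1,a_1),\dots,(a_n,a_n))$ is $f(a_1,\dots,a_n)$.
\item[(M)] Some binary $\Gamma$-term $v$ satisfies $v((a,b),(c,d))=(a,d)$.
\item[(P)] Some unary $\Gamma$-term $s$ satisfies $s(a,b)=(b,a)$.
\end{itemize}
In the basic example \cite[Section~4]{prod}, $\N$ is a lattice and $\PG(\N)$ is the product bilattice on $N\times N$. The knowledge operations witness (L), negation witnesses (P), and (M) holds with $v(x,y)=(x\wedge_k(x\vee_t y))\vee_k(y\wedge_k(x\wedge_t y))$.

The three conditions enter the main proof only through the following lemma.

\begin{lem}\label{lem:sub}
Suppose that $\Gamma$ duplicates $\N$ and let $S$ be a set. Every subalgebra $\C$ of $\PG(\N^S)$ equals $\PG(\B)$ for some subalgebra $\B$ of $\N^S$.
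\end{lem}

\begin{proof}
Conditions (L), (M) and (P) hold pointwise in $\PG(\N^S)$. Let $B$ be the set of first components of members of $C$. By (P), it is also the set of second components, and so $C=B\times B$ by (M). Let $f\in\Sigma$ be $n$-ary and $b_1,\dots,b_n\in B$. The pairs $(b_j,b_j)$ lie in $C$, so (L) with $i=1$ gives $f(b_1,\dots,b_n)\in B$.
\end{proof}

\section{Natural duality and duplication}\label{sec:dual}

We need only the basic set-up of natural duality theory. It can be found in \cite[Chapters~1 and~2]{CD98} for finite generators and in \cite[Section~2]{pig} in general.

Let $\N$ be an algebra, finite or infinite. An \emph{alter ego} for $\N$ is a structure $\NT=(N;G,R,\Tp)$ in which
\begin{itemize}
\item $\Tp$ is a compact Hausdorff topology making the operations of $\N$ continuous;
\item each $g\in G$ is a continuous homomorphism $\N^n\to\N$, for some $n\geqslant0$;
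\item each $r\in R$ is the universe of a closed subalgebra of $\N^n$, for some $n\geqslant1$.
\end{itemize}
The \emph{dual category} $\CY=\IScP(\NT)$ has as objects the isomorphic copies of closed substructures of powers $\NT^S$ with $S\neq\varnothing$. The empty structure is included when $G$ has no nullary members. Morphisms are the continuous structure-preserving maps, and \emph{embeddings} are isomorphisms onto closed substructures. A map into a substructure of a product is a morphism if and only if each of its coordinates is.

Write $\CB=\ISP(\N)$. There are contravariant functors $\DB\colon\CB\to\CY$ and $\EB\colon\CY\to\CB$, acting on morphisms by composition and on objects by
\[
\DB(\B)=\CB(\B,\N)\leqslant\NT^{B},\qquad
\EB(\X)=\CY(\X,\NT)\leqslant\N^{X}.
\]
The formulas $e_{\B}(b)(y)=y(b)$ and $\varepsilon_{\X}(x)(\alpha)=\alpha(x)$ define embeddings
\[
e_{\B}\colon\B\to\EB\DB(\B),\qquad
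\varepsilon_{\X}\colon\X\to\DB\EB(\X),
\]
natural in $\B$ and $\X$. The alter ego \emph{yields a duality} on $\CB$ if every $e_{\B}$ is surjective. The duality is \emph{full} if also every $\varepsilon_{\X}$ is an isomorphism. It is \emph{strong} if it is full and $\NT$ is injective in $\CY$, that is, $\EB(\varphi)$ is surjective for every embedding $\varphi$.

\begin{thm}[Duality Transfer Theorem {\cite[Theorem~3.1]{CP}}]\label{thm:transfer}
Suppose that $\Gamma$ duplicates $\N$ and that $\NT=(N;G,R,\Tp)$ yields a duality on $\CB=\ISP(\N)$. Then $\NT^2$ yields a duality on $\CA=\ISP(\PG(\N))$, and both dualities have dual category $\CY=\IScP(\NT)$. The duality on $\CA$ is full if that on $\CB$ is full, and strong if that on $\CB$ is strong.
\end{thm}

\begin{proof}
Put $\M=\PG(\N)$ and $\MT=\NT^2$. The operations of $\M$ are continuous because their components are term functions of $\N$. Under the identification $\M^n=\PG(\N^n)$, the relations of $\MT$ are the closed subalgebras $r\times r$ ($r\in R$) and its operations are the continuous homomorphisms $g\times g$ ($g\in G$). So $\MT$ is an alter ego for $\M$. It is a power of $\NT$, and its diagonal is a closed copy of $\NT$, so $\IScP(\MT)=\CY$.

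Let $\DA$ and $\EA$ be the functors determined by $\M$ and $\MT$; in this proof $e$ and $\varepsilon$ denote their evaluation maps. A morphism into $\MT$ is a pair of morphisms into $\NT$. Hence, at the level of sets and maps,
\begin{equation}\label{eq:square}
\EA(\X)=\EB(\X)\times\EB(\X),\qquad
\EA(\varphi)=\EB(\varphi)\times\EB(\varphi)
\end{equation}
for all objects $\X$ and morphisms $\varphi$ of $\CY$.

\smallskip
\noindent\emph{Duality.}
Let $\A\in\CA$ and $\X=\DA(\A)$. The image of $e_{\A}$ is a subalgebra of $\M^X=\PG(\N^X)$, so by Lemma~\ref{lem:sub} it is $\PG(\B)$ for some $\B\leqslant\N^X$. By \eqref{eq:square}, it suffices to show that every morphism $\alpha\colon\X\to\NT$ belongs to $B$.

Write $e_{\A}(a)=(a_1,a_2)\in B\times B$, so that $x(a)=(a_1(x),a_2(x))$ for $x\in X$. For $y\in\DB(\B)$, let $\psi(y)$ be the homomorphism $(y\times y)\circ e_{\A}\colon\A\to\M$. Thus
\[
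\psi(y)(a)=(y(a_1),y(a_2))\qquad(a\in A).
\]
Each coordinate of $\psi\colon\DB(\B)\to\X$ is a pair of coordinate projections, so $\psi$ is a morphism. The duality on $\CB$, applied to $\alpha\circ\psi$, gives $b\in B$ with $\alpha(\psi(y))=y(b)$ for all $y\in\DB(\B)$. For $x\in X$, the projection $p_x\colon\B\to\N$, $c\mapsto c(x)$, satisfies $\psi(p_x)=x$. Therefore
\[
\alpha(x)=\alpha(\psi(p_x))=p_x(b)=b(x),
\]
and so $\alpha=b\in B$.

\smallskip
\noindent\emph{Full duality.}
Suppose that the duality on $\CB$ is full. Then $\EB$ is a dual equivalence, so it reflects isomorphisms. Let $\X\in\CY$. By the definition of the evaluation maps, $\EA(\varepsilon_{\X})\circ e_{\EA(\X)}$ is the identity on $\EA(\X)$. We have just shown that $e_{\EA(\X)}$ is bijective, so $\EA(\varepsilon_{\X})$ is bijective. By \eqref{eq:square}, the homomorphism $\EB(\varepsilon_{\X})$ is bijective, and is therefore an isomorphism of algebras. Hence $\varepsilon_{\X}$ is an isomorphism.

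\smallskip
\noindent\emph{Strong duality.}
If $\EB$ sends embeddings to surjections then, by \eqref{eq:square}, so does $\EA$. Together with the transfer of fullness, this completes the proof.
\end{proof}

Finiteness of $N$ plays no part in the proof. It therefore covers the infinite generator used for bilattices with generalised conflation in \cite[Section~5]{CP}, as well as the finite examples in \cite[Section~4]{CP}. Nullary operations and empty dual spaces need no separate treatment either. In particular, if $X$ is empty then $\B=\N^{\varnothing}$, which belongs to $\CB$.

\section{Dualities for pre-bilattice-based classes}\label{sec:pre}

Pre-bilattices have no negation, so (P) is unavailable. Its place is taken in \cite[Section~6]{CP} by a condition which keeps the two components apart.
\begin{itemize}
\item[(D)] For each $n$-ary symbol $[t_1,t_2]$ of $\Gamma$ there are $n$-ary $\Sigma$-terms $r_1,r_2$ with $t_1=r_1(x_1,x_3,\dots,x_{2n-1})$ and $t_2=r_2(x_2,x_4,\dots,x_{2n})$.
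\end{itemize}
The corresponding transfer theorem \cite[Theorem~6.3]{CP} is derived there from a second product representation theorem and a chase of functors. Our method avoids both.

Assume (D). For $i=1,2$, let $\M_i$ be the $\Gamma$-algebra on $N$ in which $[t_1,t_2]$ is interpreted as $r_i$. Then $\PG(\N)=\M_1\times\M_2$. We now put $\CA=\ISP(\M_1,\M_2)$, the class of algebras embeddable in products of copies of $\M_1$ and $\M_2$, and keep $\CB$ and $\CY$ as before.

Each $\M_i$ is a term reduct of $\N$, so an alter ego $\NT$ for $\N$ is also one for $\M_i$. Let $\NT\uplus\NT$ be the two-sorted structure with a copy of $\NT$ in each sort and nothing linking the sorts; for multisorted dualities see \cite[Chapter~7]{CD98}. Any two members of $\CY$ embed in a common power of $\NT$, so the dual category is $\CY\times\CY$. The dual of $\A\in\CA$ is the pair with sorts $\CA(\A,\M_i)\leqslant\NT^A$, and
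\begin{equation}\label{eq:two}
\begin{aligned}
\EA(\X_1,\X_2)&=\EB(\X_1)\times\EB(\X_2),\\
\EA(\varphi_1,\varphi_2)&=\EB(\varphi_1)\times\EB(\varphi_2),
\end{aligned}
\end{equation}
where the first set takes its operations from $\M_1^{X_1}\times\M_2^{X_2}$. Evaluation maps and embeddings are defined sort by sort. Duality, full duality and strong duality are then defined as in Section~\ref{sec:dual}.

\begin{thm}\label{thm:pre}
Suppose that $\Gamma$ satisfies {\upshape(L)}, {\upshape(M)} and {\upshape(D)} relative to $\N$, and that $\NT$ yields a duality on $\CB$. Then $\NT\uplus\NT$ yields a duality on $\CA$ with dual category $\CY\times\CY$. This duality is full, or strong, whenever that on $\CB$ is.
\end{thm}

\begin{proof}
Let $\A\in\CA$ have dual $(\X_1,\X_2)$ and write $e_{\A}(a)=(a_1,a_2)$. The set $B_i=\{\,a_i\mid a\in A\,\}$ forms a subalgebra of $\M_i^{X_i}$. By (L), each basic operation of $\N$ is a term function of $\M_i$, so $B_i$ also forms a subalgebra $\B_i$ of $\N^{X_i}$. By (M), $e_{\A}(v(a,c))=(a_1,c_2)$ for $a,c\in A$, so $e_{\A}(A)=B_1\times B_2$.

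The formula $\psi_i(y)(a)=y(a_i)$ defines a morphism $\psi_i\colon\DB(\B_i)\to\X_i$, and $\psi_i(p_x)=x$ for $x\in X_i$. For any morphism $\alpha\colon\X_i\to\NT$, the map $\alpha\circ\psi_i$ is evaluation at some $b\in B_i$. Applying it to each $p_x$ gives $\alpha=b$. By \eqref{eq:two}, $e_{\A}$ is surjective.

Now let $\X\in\CY\times\CY$ and write $\varepsilon_{\X}=(\varepsilon_1,\varepsilon_2)$. As before, $\EA(\varepsilon_{\X})$ is a left inverse of the bijection $e_{\EA(\X)}$, and so is bijective. The algebras in $\CB$ are non-empty, so \eqref{eq:two} shows that each $\EB(\varepsilon_i)$ is bijective. If the duality on $\CB$ is full, each $\varepsilon_i$ is therefore an isomorphism. Finally, by \eqref{eq:two}, $\EA$ sends embeddings to surjections if $\EB$ does.
\end{proof}

In \cite[Theorem~6.3]{CP} the class $\CB$ is assumed to be a variety, and $\CA$ is then identified with the duplicate variety by \cite[Lemma~6.2]{CP}. That identification is a purely algebraic statement, which we neither use nor reprove.

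\begin{thebibliography}{9}

\bibitem{CPOne}
L.\,M. Cabrer and H.\,A. Priestley,
\emph{Distributive bilattices from the perspective of natural duality theory},
Algebra Universalis \textbf{73} (2015), 103--141; arXiv:1308.4495.

\bibitem{prod}
L.\,M. Cabrer and H.\,A. Priestley,
\emph{A general framework for product representations: bilattices and beyond},
Logic J. IGPL \textbf{23} (2015), 816--841; arXiv:1503.06921.

\bibitem{CP}
L.\,M. Cabrer and H.\,A. Priestley,
\emph{Natural dualities through product representations: bilattices and beyond},
arXiv:1507.04466 (2015).

\bibitem{CD98}
D.\,M. Clark and B.\,A. Davey,
\emph{Natural Dualities for the Working Algebraist},
Cambridge University Press, 1998.

\bibitem{pig}
B.\,A. Davey, M. Haviar and H.\,A. Priestley,
\emph{Piggyback dualities revisited},
arXiv:1501.02512 (2015).

\bibitem{Gin}
M.\,L. Ginsberg,
\emph{Multivalued logics: a uniform approach to reasoning in artificial intelligence},
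Comput. Intelligence \textbf{4} (1988), 265--316.

\bibitem{JR}
A. Jung and U. Rivieccio,
\emph{Priestley duality for bilattices},
Studia Logica \textbf{100} (2012), 223--252.

\bibitem{Ker}
J. Lurie, \emph{Kerodon}, \url{https://kerodon.net/tag/03UZ}.

\bibitem{MPSV}
B. Mobasher, D. Pigozzi, G. Slutzki and G. Voutsadakis,
\emph{A duality theory for bilattices},
Algebra Universalis \textbf{43} (2000), 109--125.

\end{thebibliography}

\end{document}
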